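\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\tga}{\tilde{\gamma}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hB}{\widehat{B}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{A factorization proof of the local criterion for combinatorial
matrix inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many matrices in algebraic combinatorics count objects that grow one strip
at a time. Khanna and Loehr showed that two such families of matrices satisfy
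$A_nB_n=I$ for every $n$ exactly when their one-step weights satisfy a local
identity. We prove this theorem without expanding the product $A_nB_n$. Each
matrix factors into a matrix of one-step weights and a block diagonal matrix
of its predecessors, and the block diagonal factors cancel. The factorization
also shows that the local method is complete: if the $A_n$ have right-inverses
at all, then they have right-inverses that the method certifies. We then give
short proofs of the local identities for the Kostka matrices and the
characters of $S_n$, and of the resulting sign-reversing involutions.
\end{abstract}

\maketitle

\noindent\textbf{Keywords:} matrix inversion; block matrices; compositions;
Kostka matrices; rim-hook tableaux; abaci.

\noindent\textbf{2020 MSC Subject Classifications:} 05A19; 15A09; 05E05.

\section{Introduction}
\label{sec:intro}

Transition matrices between bases of symmetric functions tend to count chains
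of partitions. A Kostka number counts chains whose steps are horizontal
strips, and a character value of $S_n$ is a signed count of chains whose steps
are rim-hooks. The inverse matrices have descriptions of the same kind, and
one would like to verify this directly from the chains.
E\u{g}ecio\u{g}lu and Remmel~\cite{ER} did so for the Kostka matrix by a
sign-reversing involution; see~\cite{ACM} for recent work in this direction.
White~\cite{White} treated the character table by a bijection.

Khanna and Loehr~\cite{KL} found a common explanation for such results. They
let the content of a chain be any composition, which makes the matrices $A_n$
and $B_n$ rectangular in general. Their main theorem~\cite[Thm.~1]{KL} says
that the equations $A_nB_n=I$ are equivalent to ``local'' identities, which
involve only the last step of each chain. Their proof, the only one we know,
substitutes two recursions into an entry of $A_nB_n$, reindexes and reorders
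the resulting fourfold sum, and then derives the two implications in turn.

Our purpose is to give a simpler proof by factoring the matrices before
multiplying them. A composition of $n$ is determined by what is left after its
last part is erased. Hence the block diagonal matrix
$\hA_n=\diag(A_0,\ldots,A_{n-1})$ has the same column set as $A_n$, and
similarly for the rows of $\hB_n=\diag(B_0,\ldots,B_{n-1})$ and $B_n$. The
two recursions and the local identity then read
\[ A_n=U_n\hA_n,\qquad B_n=\hB_nV_n,\qquad U_nV_n=I, \]
where $U_n$ and $V_n$ list the one-step weights. Both implications follow from
the single cancellation $U_n\hA_n\hB_nV_n=U_nV_n$.

The original proof is not long, and ours shares with it the removal of the
last part and the induction on $n$. What we remove is the manipulation of sums
and the separate converse. We also gain a statement about $A_n$ alone, namely
its factorization, which yields the completeness result in
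Corollary~\ref{cor:complete}. Factoring a matrix through a block diagonal
matrix of its smaller versions is the familiar device behind fast Fourier
transforms~\cite{MR}. Treating one-step weights as linear maps is also
standard, as in the theory of Pieri operators~\cite{BMSW}.

Section~\ref{sec:framework} contains the entire proof of the main theorem and
uses nothing beyond matrix multiplication. The later sections are not needed
for it. They simplify the two applications that~\cite{KL} develops into
bijective proofs. Sections~\ref{sec:kostka} and~\ref{sec:rht} prove the local
identities for the Kostka matrices and the characters, each from one
configuration of beads. Section~\ref{sec:bij} builds the involutions. The
results of these three sections are due to Khanna and Loehr; only the
arguments differ.

\section{General Framework for Matrix Inversion}
\label{sec:framework}

\subsection{Notation and Setup}
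\label{subsec:setup}

Let $C(n)$ and $P(n)$ denote the sets of compositions and partitions of $n$.
For a nonempty composition $\be$, let $L(\be)$ be its last part, and let
$\be^*$ be the composition formed by the other parts. Put
$[n]=\{1,\ldots,n\}$, and let $\chi(Q)\in\{0,1\}$ be the truth value of a
statement $Q$.

Fix a field and finite sets $R(0),R(1),\ldots$, where $R(0)$ has one element.
We regard these sets as disjoint and write $|\ga|=k$ for $\ga\in R(k)$. For
$n\geq0$, let $A_n$ be an $R(n)\times C(n)$ matrix and $B_n$ a
$C(n)\times R(n)$ matrix, with $A_0=B_0=[1]$. The hypothesis of~\cite{KL} is
that there are sets $S(\la,L),T(\la,L)\subseteq R(n-L)$, for $\la\in R(n)$ and
$L\in[n]$, and scalar weights $\wt_A,\wt_B$ such that
\begin{align}
 A_n(\la,\be)&=\sum_{\ga\in S(\la,L(\be))}\wt_A(\la,\ga)\,
   A_{n-L(\be)}(\ga,\be^*),\label{eq:A-rec}\\
 B_n(\be,\mu)&=\sum_{\ga\in T(\mu,L(\be))}
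   B_{n-L(\be)}(\be^*,\ga)\,\wt_B(\mu,\ga)\label{eq:B-rec}
\end{align}
whenever $n>0$, $\be\in C(n)$, and $\la,\mu\in R(n)$.

\subsection{Matrix Inversion via Factorization}

\begin{theorem}[Khanna--Loehr]\label{thm:main}
In the setting of~\S\ref{subsec:setup}, we have $A_nB_n=I$ for all $n\geq0$
if and only if
\begin{equation}\label{eq:local}
 \sum_{L=1}^n\ \sum_{\ga\in S(\la,L)\cap T(\mu,L)}
   \wt_A(\la,\ga)\wt_B(\mu,\ga)=\chi(\la=\mu)
\end{equation}
for all $n>0$ and all $\la,\mu\in R(n)$.
\end{theorem}

\begin{proof}
For $n>0$, $\la,\mu\in R(n)$, and $\ga\in R(0)\cup\cdots\cup R(n-1)$, let
$U_n(\la,\ga)=\wt_A(\la,\ga)$ if $\ga\in S(\la,n-|\ga|)$, let
$V_n(\ga,\mu)=\wt_B(\mu,\ga)$ if $\ga\in T(\mu,n-|\ga|)$, and let all other
entries of $U_n$ and $V_n$ be zero. Then~\eqref{eq:local} says $U_nV_n=I$.

Use the bijection $\be\mapsto\be^*$ from $C(n)$ to
$C(0)\cup\cdots\cup C(n-1)$ to index the columns of
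$\hA_n=\diag(A_0,\ldots,A_{n-1})$ and the rows of
$\hB_n=\diag(B_0,\ldots,B_{n-1})$ by $C(n)$. Column $\be$ of $\hA_n$ is column
$\be^*$ of $A_{n-L(\be)}$ padded with zeros, and likewise for the rows of
$\hB_n$. So~\eqref{eq:A-rec} and~\eqref{eq:B-rec} say
\begin{equation}\label{eq:factor}
 A_n=U_n\hA_n\qquad\text{and}\qquad B_n=\hB_nV_n.
\end{equation}

If $A_kB_k=I$ for all $k<n$, then $\hA_n\hB_n=I$, and hence $A_nB_n=U_nV_n$.
Since $A_0B_0=I$, the two families $A_nB_n=I$ and $U_nV_n=I$ either both hold
for all $n$ or first fail at the same $n$.
\end{proof}

\begin{example}
Take the Kostka matrices of Section~\ref{sec:kostka} with $n=3$. Order $P(3)$
as $3,21,111$ and $C(3)$ as $3,12,21,111$. Truncation turns the second list
into $\varnothing,1,2,11$, which is also our order for the partitions of size
less than $3$. The equation $A_3=U_3\hA_3$ is
\[
\begin{bmatrix}1&1&1&1\\0&1&1&2\\0&0&0&1\end{bmatrix}
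=\begin{bmatrix}1&1&1&0\\0&1&1&1\\0&0&0&1\end{bmatrix}
\begin{bmatrix}1&0&0&0\\0&1&0&0\\0&0&1&1\\0&0&0&1\end{bmatrix},
\quad\text{and}\quad
V_3=\begin{bmatrix}1&-1&1\\0&0&-1\\0&1&0\\0&0&1\end{bmatrix}
\]
satisfies $U_3V_3=I$.
\end{example}

\subsection{Completeness of the Local Method}

Theorem~\ref{thm:main} tests a proposed inverse. The factorization also
tells us when there is an inverse that passes the test.

\begin{corollary}\label{cor:complete}
Suppose only the matrices $A_n$ are given, with $A_0=[1]$ and
recursion~\eqref{eq:A-rec}. The following are equivalent.
\begin{enumerate}
\item[(a)] Every $A_n$ has a right-inverse.
\item[(b)] Every $U_n$ has a right-inverse.
\item[(c)] The $A_n$ have right-inverses $B_n$ that obey a recursion of the
form~\eqref{eq:B-rec}.
\end{enumerate}
In~\textup{(c)}, the one-step weights are recovered as $V_n=\hA_nB_n$.
\end{corollary}

\begin{proof}
If $A_nX=I$, then $U_n(\hA_nX)=I$, so (a) implies (b). Given right-inverses
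$V_n$ of the $U_n$, define $B_0=[1]$ and $B_n=\hB_nV_n$. This is a recursion
of the form~\eqref{eq:B-rec} with $T(\mu,L)=R(n-L)$, so
Theorem~\ref{thm:main} gives (c). Clearly (c) implies (a). Finally, (c) gives
$\hA_nB_n=\hA_n\hB_nV_n=V_n$.
\end{proof}

\section{Application 1: Rectangular Kostka Matrices}
\label{sec:kostka}

In both applications $R(n)=P(n)$ and the field is $\mathbb{Q}$. We identify
partitions with their diagrams and append zero parts when convenient.

\subsection{Chains of Strips}

A \emph{chain} of \emph{shape} $\la$ and \emph{content} $\be$ is a sequence of
partitions $\varnothing=\la^0\subset\la^1\subset\cdots\subset\la^r=\la$ whose
\emph{steps} $\la^j/\la^{j-1}$ have sizes $\be_1,\ldots,\be_r$. A
\emph{horizontal strip} is a skew diagram with no two boxes in one column.
Equivalently, $\la/\ga$ is a horizontal strip when
\begin{equation}\label{eq:interlace}
 \la_{j+1}\leq\ga_j\leq\la_j\qquad\text{for all $j\geq1$.}
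\end{equation}
A \emph{rim-hook} is a nonempty connected skew diagram containing no
$2\times2$ square. Its sign is $(-1)^{h-1}$ if it meets $h$ rows, and it is
\emph{special} if it meets the first column. The sign of a chain of rim-hooks
is the product of the signs of its steps.

Let $A_n(\la,\be)$ count the chains of horizontal strips with shape $\la$ and
content $\be$; these are the semistandard tableaux. Let $B_n(\be,\mu)$ be the
signed count of chains of special rim-hooks with shape $\mu$ and content
$\be$, as in~\cite{ELW,KL}. Classifying chains by their last step
gives~\eqref{eq:A-rec} and~\eqref{eq:B-rec} with $\wt_A(\la,\ga)=1$ and
$\wt_B(\mu,\ga)=\sgn(\mu/\ga)$.

\subsection{Proof of the Local Identity}

We use the standard encoding of a partition by beads on a line; see~\cite{LW}
for its use with horizontal strips and related operators.

\begin{theorem}\label{thm:local1}
For $n>0$ and $\la,\mu\in P(n)$, let $G(\la,\mu)$ consist of the partitions
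$\ga$ such that $\la/\ga$ is a horizontal strip and $\mu/\ga$ is a special
rim-hook. Give $\ga$ the sign $\sgn(\mu/\ga)$. If $\la=\mu$, this set has one
element, which is positive. Otherwise it is empty or has two elements, of
opposite signs. Consequently $A_nB_n=I$.
\end{theorem}

\begin{proof}
Let $\mu$ have $s$ parts. A special rim-hook $\mu/\ga$ occupies rows
$i,\ldots,s$ for some $i\in[s]$, with consecutive rows overlapping in one
column. So it has sign $(-1)^{s-i}$ and leaves
\[ \ga^{(i)}=(\mu_1,\ldots,\mu_{i-1},\mu_{i+1}-1,\ldots,\mu_s-1). \]
By~\eqref{eq:interlace}, $G(\la,\mu)$ is empty unless $\la$ has at most $s$
parts, which we now assume. Place beads at $m_j=\mu_j-j$ for $j\in[s]$. Put
$l_j=\la_j-j$, and call the $s-1$ intervals $(l_{j+1},l_j]$, $1\leq j<s$,
\emph{windows}. The numbers $\ga^{(i)}_j-j$ for $1\leq j<s$ are the beads
other than $m_i$. Thus~\eqref{eq:interlace} says that
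$\ga^{(i)}\in G(\la,\mu)$ exactly when \emph{deleting $m_i$ leaves one bead in
each window}.

If $\la=\mu$, then $m_j$ is alone in the $j$th window for each $j<s$, and only
$i=s$ works. Now let $\la\neq\mu$, and suppose some $i$ works. If
$m_i\leq l_s$, then $i=s$ and $m_j\leq l_j$ for all $j\in[s]$. If $m_i>l_1$,
then $i=1$ and $m_j>l_j$ for all $j\in[s]$. Neither is possible for distinct
partitions of the same size, so $m_i$ lies in a window. That window holds two
beads and every other window holds one. Exactly two deletions work, and they
have consecutive indices, hence opposite signs.

This proves~\eqref{eq:local}, and Theorem~\ref{thm:main} gives $A_nB_n=I$.
\end{proof}

\begin{example}
For the pair $\la=(6,4,2,1)$, $\mu=(4,3,3,3)$ considered in~\cite{KL}, the
windows are $(2,5]$, $(-1,2]$, $(-3,-1]$ and the beads are $3,1,0,-1$. The
middle window holds $m_2$ and $m_3$, so $G(\la,\mu)=\{(4,2,2),(4,3,2)\}$.
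\end{example}

\section{Application 2: Rim-Hook Tableaux}
\label{sec:rht}

\subsection{Chains of Rim-Hooks and Abaci}

Now let $A_n(\la,\be)$ be the signed count of all chains of rim-hooks with
shape $\la$ and content $\be$. By the Murnaghan--Nakayama rule, this is the
character value $\chi^\la_\be$. Let $Z_\be$ be the product of the partial sums
$\be_1+\cdots+\be_j$, and put $B_n(\be,\mu)=A_n(\mu,\be)/Z_\be$. Since
$Z_\be=nZ_{\be^*}$, the recursions hold with $\wt_A(\la,\ga)=\sgn(\la/\ga)$
and $\wt_B(\mu,\ga)=\sgn(\mu/\ga)/n$.

Represent a partition $\nu$ with at most $n$ parts by beads at the positions
$X_\nu=\{\nu_j+n-j:j\in[n]\}\subseteq\mathbb{Z}_{\geq0}$. We need one
classical fact~\cite[\S2.7]{JK}. The rim-hooks removable from $\nu$
correspond bijectively to the moves of one bead to a lower empty position.
The move turns $X_\nu$ into the bead set of the remaining partition, and the
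sign of the rim-hook is $-1$ raised to the number of beads jumped.

\subsection{Proof of the Local Identity}

\begin{theorem}\label{thm:local2}
For $n>0$ and $\la,\mu\in P(n)$, let $G(\la,\mu)$ consist of the partitions
$\ga$ such that $\la/\ga$ and $\mu/\ga$ are both rim-hooks. Give $\ga$ the
sign $\sgn(\la/\ga)\sgn(\mu/\ga)$. If $\la=\mu$, this set has $n$ elements,
all positive. Otherwise it is empty or has two elements, of opposite signs.
Consequently $A_nB_n=I$.
\end{theorem}

\begin{proof}
The $j$th highest bead of $X_\la$ has $\la_j$ empty positions below it, so
there are $n$ moves in all. This settles the case $\la=\mu$.

Let $\la\neq\mu$, with $G(\la,\mu)$ nonempty. The sets $X_\la$ and $X_\mu$ are
at most two moves apart. They have the same sum, so they cannot differ in just
one bead. Interchanging $\la$ and $\mu$ if necessary, we may write
\[ X_\la=K\sqcup\{a,d\},\qquad X_\mu=K\sqcup\{b,c\},\qquad
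   a<b<c<d,\qquad a+d=b+c. \]
A set that differs from each of these in one bead consists of $K$, one of
$a,d$, and one of $b,c$. The two moves are downward exactly when this set has
smaller sum than $X_\la$, that is, when it contains $a$. So $G(\la,\mu)$ has
two elements, reached by the moves
\[ (d\to b,\ c\to a)\qquad\text{and}\qquad(d\to c,\ b\to a). \]
The first pair jumps every bead that the second pair jumps. In addition, it
jumps each bead of $K$ between $b$ and $c$ twice, and the bead of $X_\mu$ at
$b$ once. The signs are therefore opposite.

This proves~\eqref{eq:local}, and Theorem~\ref{thm:main} gives $A_nB_n=I$.
\end{proof}

\begin{remark}
Algebraically, this local identity is the Schur-basis form of Euler's identity
$\sum_L p_Lp_L^\perp f=nf$ for symmetric functions $f$ of degree $n$.
\end{remark}

\section{Bijective Proofs of $AB=I$}
\label{sec:bij}

The idea of changing two chains where they first disagree, and the choice
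sequences used below, come from~\cite[\S7]{KL}. In the second application
that paper works with permutations, translating them into choice sequences
and back. We keep the choice sequence throughout, so that no permutations or
translations are needed.

In both applications, $(A_nB_n)(\la,\mu)$ is a sum over pairs of chains
$(\la^j)$ and $(\mu^j)$ with shapes $\la$ and $\mu$ and equal contents. If the
chains differ, take the least $j$ with $\la^j\neq\mu^j$, and call
$(\la^j,\mu^j)$ the \emph{fork}. The partition $\ga=\la^{j-1}=\mu^{j-1}$ lies
in $G(\la^j,\mu^j)$. By Theorem~\ref{thm:local1} or~\ref{thm:local2}, this set
has exactly one other element $\tga$, of the opposite sign.

\subsection{The Kostka Matrices}

By the case $\la=\mu$ of Theorem~\ref{thm:local1}, each partition $\nu$ is the
shape of exactly one chain $E(\nu)$ whose steps are both horizontal strips and
special rim-hooks. This chain has sign $+1$. So two distinct chains as above
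both begin with $E(\ga)$. Replace this initial segment by $E(\tga)$ in both.
The contents remain equal, the fork is unchanged, and the sign is reversed.
Repeating the operation restores the original pair. The only pair left
uncancelled is $(E(\la),E(\la))$, which occurs when $\la=\mu$.

\subsection{The Characters of $S_n$}

For each $k\geq1$ and $\nu\in P(k)$, number the $k$ removable rim-hooks of
$\nu$ by $[k]$, say in lexicographic order of their bead moves. A \emph{choice
sequence} is an element $c\in[1]\times\cdots\times[n]$. It assigns a chain
$E_c(\nu)$ to every partition $\nu$ of size at most $n$: start at $\nu$, and
from a partition of size $k>0$ remove rim-hook number $c_k$.

A given chain of rim-hooks with shape $\mu\in P(n)$ and content $\be$ equals
$E_c(\mu)$ for exactly $n!/Z_\be$ sequences $c$, because it prescribes $c_k$
precisely when $k$ is a partial sum of $\be$. Therefore
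\[ n!\,(A_nB_n)(\la,\mu)=\sum_{(F,c)}\sgn(F)\sgn(E_c(\mu)), \]
where $F$ runs over the chains of rim-hooks with shape $\la$ and the same
content as $E_c(\mu)$. There are $n!\,\chi(\la=\mu)$ pairs with $F=E_c(\mu)$,
and all are positive.

In any other pair, $F$ and $E_c(\mu)$ have a fork $(\la^j,\mu^j)$, and both
begin with $E_c(\ga)$. Put $k=|\mu^j|$. Change $c_k$ to the number of the
rim-hook $\mu^j/\tga$, and replace the initial segment $E_c(\ga)$ of $F$ by
$E_c(\tga)$. Since no other entry of $c$ changes, the effect on $E_c(\mu)$ is
this same replacement. The contents remain equal and the fork is unchanged.
The common initial segment contributes its sign twice, so passing from $\ga$
to $\tga$ reverses the sign of the pair. Repeating the operation restores
$(F,c)$. This involution proves $A_n(n!B_n)=n!\,I$.

\end{document}
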